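\documentclass[letterpaper,11pt]{scrartcl}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ADV}{\textnormal{\textsc{Adv}}\xspace}
\newcommand{\ALG}{\textnormal{\textsc{Alg}}\xspace}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\Visit}{\textnormal{\textsc{Visit}}\xspace}

\title{A short proof of the lower bound for k-server \\ against weak adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $(h,k)$-server problem, an online algorithm has $k$ servers while the
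offline optimum has only $h$. Bienkowski, Byrka, Coester and Je\.z (2020) proved
that on a suitable tree, the randomized competitive ratio is
$\Omega(\log\log h)$ no matter how large $k$ is.

We give a short, self-contained proof of their theorem. It uses one explicit
random request sequence, which depends neither on the algorithm nor on $k$. The
online cost is bounded by a telescoping sum and the offline cost by a geometric
series. The proof also covers the infinite server problem.
\end{abstract}

\section{Introduction}

In the $k$-server problem of Manasse et al.~\cite{MMS90}, points of a metric
space are requested one at a time. An algorithm controlling $k$ servers must
place a server on each requested point before it sees the next one, and it pays
for the distance that its servers cover.

\subsection{From Paging to General Metrics}

On uniform metrics this is the paging problem, whose competitive ratio is $k$ for
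deterministic algorithms~\cite{ST85} and $\Theta(\log k)$ for randomized
ones~\cite{FKL91}. On general metrics, the deterministic ratio was long known to
lie between $k$ and $2k-1$~\cite{MMS90,KP95}, and the randomized ratio can be
$\Omega(\log^2 k)$~\cite{BCR23}. Recent preprints give matching upper bounds of
$k$~\cite{CKZ26} and $O(\log^2 k)$~\cite{Ope26}.

\subsection{Weak Adversaries}

All these ratios grow with the number of servers, and one may hope to stop this
growth by restricting the offline optimum to $h\le k$ servers. This is the
\emph{$(h,k)$-server problem}, and we write $\cR_\X(h,k)$ for its randomized
competitive ratio on a metric space $\X$. Already $k=2h$ gives a constant ratio
on uniform metrics~\cite{ST85}, weighted stars~\cite{You94} and trees of constant
depth~\cite{BEJK19}. Coester et al.~\cite{CKL17} tied the question for general
metrics to the \emph{$\infty$-server problem}, in which both algorithms draw on
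an unlimited supply of servers stored at one point.

Bienkowski et al.~\cite{BBCJ20} showed that in general no number of extra servers
is enough. Theirs is the only previous proof that we are aware of. It nests the
paging lower bound of Young~\cite{You91} by induction on the depth of a tree. The
adversary watches a fractional algorithm and keeps requesting in a subtree until
the server mass there almost reaches a prescribed threshold. Consequently, the
proof has to handle waits that never end, shrink additive errors by rescaling at
every level, and show by an exchange argument that the algorithm need not
overshoot a threshold. A second construction then removes the bound on $k$.

\subsection{Our Results}

We give a simpler proof of the theorem of~\cite{BBCJ20} and of its corollary.

\begin{theorem}[\cite{BBCJ20}]\label{thm:main}
There is a tree metric $\T$ on which $\cR_\T(h,k)=\Omega(\log\log h)$, uniformly
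over all $k\ge h$.
\end{theorem}

\begin{corollary}[\cite{BBCJ20}]\label{cor:infty}
For every $D$, there is a tree of depth $D$ on which every randomized
$\infty$-server algorithm has competitive ratio $\Omega(\log D)$. On $\T$, no
such algorithm has a finite ratio.
\end{corollary}

Our adversary never looks at the algorithm. To visit a node, it visits a random
one of $n$ children, $2n$ times in a row. We do not force any particular number
of servers into a subtree, and only record the largest number present during each
visit. The algorithm pays for this peak on the edge above the node, and what it
saves on the edges below is, in expectation, at most the same amount. The peaks
therefore cancel, whatever their values. This removes the thresholds, and with
them the fractional algorithms, the induction and all four steps listed above.

The cancellation is the new ingredient. From~\cite{BBCJ20} we keep the plan of
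playing paging at every scale with groups of servers, and of starting each epoch
in an unused subtree. Proving lower bounds with a random input goes back to
Yao~\cite{Yao77}, and recursively defined random inputs appear, e.g.,
in~\cite{BBM06,BCR23}. Our offline bound applies at every node the classical
coupon collector argument for uniform metrics (see~\cite{BLS92}
and~\cite[Chapter~13]{MR95}). We include that argument, so the proof relies on no
outside result.

\subsection{Preliminaries}

Let $\ALG(\sigma)$ be the cost of an online algorithm $\ALG$ on a request
sequence $\sigma$, and let $\OPT_h(\sigma)$ be the least cost of serving $\sigma$
with $h$ servers. We call $\ALG$ \emph{$\rho$-competitive} if there is a constant
$C$ such that every $\sigma$ satisfies
\begin{equation}\label{eq:comp}
  \E[\ALG(\sigma)]\le\rho\cdot\OPT_h(\sigma)+C.
\end{equation}
The competitive ratio of the problem is the infimum of the achievable values of
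$\rho$. Deterministic algorithms are a special case of randomized ones.

Throughout, $\T$ is the rooted tree in which every node has children numbered
$1,2,3,\dots$, and the edge above a node of depth $j$ has length $2^{-j}$. The
subtree consisting of $v$ and its descendants is denoted by $\T_v$. All servers
start at the root; for finite $k$, a different start only changes $C$.

\section{Proof of the lower bound}

Both results follow from one lemma.

\begin{lemma}\label{lem:main}
Fix an integer $n\ge2$, let $L=n^2$, and measure distances in $\T$ in units of
$2^{-(L+1)}$. For every positive multiple $m$ of $(2n)^L$, there is a random
sequence $\sigma$ of $m$ requests, all at depth $L+1$, such that:
\begin{enumerate}
\item[(a)] $\E[\ALG(\sigma)]\ge m$ for every randomized online algorithm $\ALG$,
  with finitely or infinitely many servers.
\item[(b)] $\E[\OPT_h(\sigma)]\le 8m/\ln n$ for every $h\ge(n-1)^L$.
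\end{enumerate}
\end{lemma}

\begin{proof}
A node of depth $L+1-i$ is said to have \emph{level} $i$, so the edge above it
has length $2^i$ in our units. The children of the root have level $L$. For every
node other than the root, ``children'' will refer to its first $n$ children only.
Requests are generated by the following procedure $\Visit(v)$:
\begin{itemize}
\item If $v$ has level $0$, request $v$.
\item Otherwise, repeat $2n$ times: \emph{draw} a child $w$ of $v$ uniformly at
  random, independently of everything before, and call $\Visit(w)$.
\end{itemize}
The sequence $\sigma$ consists of $m/(2n)^L$ \emph{epochs}, where epoch $t$ is a
call of $\Visit$ on the $t$th child of the root. For each $i=0,\dots,L$, the
calls on nodes of level $i$ cut $\sigma$ into $m/(2n)^i$ consecutive blocks of
equal length.

\medskip\noindent\emph{Property (a).}
Consider a call $\Visit(v)$. Let $s$ be the number of servers of $\ALG$ in $\T_v$
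when the call begins, before its first request is revealed. Let the \emph{peak}
$p\ge s$ be the largest number of servers in $\T_v$ during the call. Write $S_i$
and $P_i$ for the expected sums of $s$ and of $p$ over all calls of level $i$. We
may assume that these are finite, as otherwise $\E[\ALG(\sigma)]=\infty$. Every
request is served, so $P_0\ge m$.

During the call, at least $p-s$ servers cross the edge above $v$. Calls of the
same level do not overlap, so the expected cost on the edges above nodes of level
$i$ is at least $2^i(P_i-S_i)$. For $i=L$ it is even at least $2^LP_L$, because
all servers start at the root and each epoch has its own subtree.

Next, consider a draw made by a call $\Visit(v)$ of level $i+1$ with peak $p$.
Just before the draw, $\T_v$ contains some number $x\le p$ of servers. The draw
is independent of their positions, so the expected number of servers in the
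subtree of the drawn child is at most $\E[x]/n\le\E[p]/n$. Summing over the $2n$
draws of every such call gives $S_i\le 2P_{i+1}$. Hence,
\[
  \E[\ALG(\sigma)]
  \;\ge\; \sum_{i=0}^{L-1}\bigl(2^iP_i-2^{i+1}P_{i+1}\bigr)+2^LP_L
  \;=\; P_0 \;\ge\; m.
\]

\medskip\noindent\emph{Property (b).}
We describe an offline algorithm $\ADV$ for one epoch. For each node $v$, list
the children drawn at $v$ during the whole epoch, and cut this list greedily into
\emph{phases}: maximal runs with at most $n-1$ distinct children. For each phase,
fix a child that does not occur in it. At any time, the \emph{hole} of $v$ is the
child fixed for the phase of the latest draw at $v$. (Before the first draw we
use the first phase, and if the list is empty we use any child.) The hole changes
only at a draw that opens a phase other than the first. We call such a draw a
\emph{switch}.

Descending from the top node of the epoch through children that are not holes,
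one can reach exactly $(n-1)^L$ nodes of level $0$. $\ADV$ keeps one server on
each of them. This serves all requests, since the path to a requested node
follows the latest draws, and these are not holes. At the start of the epoch,
$\ADV$ moves $(n-1)^L$ servers, each by at most $2^{L+2}$. On a switch at a node
of level $i+1$, it moves $(n-1)^i$ servers from the subtree of the new hole to
that of the old one, each by $2(1+2+\dots+2^i)\le 2^{i+2}$.

It remains to count the switches. Just before a draw at $v$, let $u\ge1$ be the
number of children that have not yet occurred in the current phase of $v$. Give
the draw credit $1/u$ if it picks one of them, and no credit otherwise. As $u$
depends only on earlier draws, the expected credit of every draw is exactly
$1/n$. After the first draw of a phase we have $u=n-1$, so the subsequent draws
at $v$, up to and including the next switch, earn
$\frac1{n-1}+\dots+\frac12+1\ge\ln n$. Thus each switch accounts for its own
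$\ln n$ units of credit. Over all epochs, nodes of level $i+1$ make $m/(2n)^i$
draws, so in expectation at most a fraction $1/(n\ln n)$ of these are switches.
Therefore,
\begin{align*}
  \E[\ADV(\sigma)]
  &\le \sum_{i=0}^{L-1}\frac{m}{(2n)^i}\cdot\frac{(n-1)^i\,2^{i+2}}{n\ln n}
      +\frac{m}{(2n)^L}\cdot(n-1)^L\,2^{L+2}\\
  &= \frac{4m}{n\ln n}\sum_{i=0}^{L-1}\Bigl(1-\frac1n\Bigr)^{i}
      +4m\Bigl(1-\frac1n\Bigr)^{n^2}
  \;\le\; \frac{4m}{\ln n}+4m\,e^{-n}
  \;\le\; \frac{8m}{\ln n}.\qedhere
\end{align*}
\end{proof}

For the theorem, we only have to choose $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h\ge e^8$ and $n=\lfloor(\ln h)^{1/3}\rfloor$. Then $n\ge 2$ and
$(n-1)^{n^2}\le e^{n^3}\le h$. Suppose that an algorithm with any number of
servers is $\rho$-competitive. Averaging~\eqref{eq:comp} over the sequence
$\sigma$ of Lemma~\ref{lem:main} gives $m\le\rho\cdot 8m/\ln n+C$ for arbitrarily
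large $m$. Hence $\rho\ge\frac18\ln n=\Omega(\log\log h)$.
\end{proof}

As in~\cite{BBCJ20}, a finite tree suffices once $k$ is fixed. Keep only the
first $k$ children of every node, down to depth $k+1$, and start each epoch at a
uniformly random child of the root. The proof of (b) is unchanged. In (a), each
epoch now begins with at most one server in its subtree in expectation, so
replacing $2^LP_L$ by $2^L(P_L-S_L)$ loses at most $m/n^L\le m/2$.

\begin{proof}[Proof of Corollary~\ref{cor:infty}]
Lemma~\ref{lem:main} allows infinitely many online servers, and more offline
servers can only lower the optimum. The same averaging thus gives
$\rho\ge\frac18\ln n$ for the $\infty$-server problem, using only nodes of depth
at most $n^2+1$. On $\T$ truncated at depth $D\ge5$, take
$n=\lfloor\sqrt{D-1}\rfloor$. On $\T$ itself, let $n\to\infty$.
\end{proof}

\section{Conclusions}

On the sequence above, every online algorithm pays on average at least one unit
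per request, however many servers it has. An offline algorithm that leaves out
one child of every node pays only $O(1/\log n)$. The two logarithms in
Theorem~\ref{thm:main} have separate sources. One is the factor $\ln n$ from
coupon collecting. The other arises because $(1-1/n)^L$ is small only when $L$ is
well above $n$, which makes the number of offline servers at least exponential
in $n$.

Our proof does not improve the order of the bound. For $k\to\infty$, the
randomized ratio on general metrics is still only known to lie between
$\Omega(\log\log h)$ and the $O(\log^2h)$ obtained by running the algorithm
of~\cite{Ope26} with $h$ servers.

\end{document}
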